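\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem*{prb}{Problem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\title{The 71 uniformly most reliable graphs of corank five\\ and a proof of the Wagner subdivision conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reliability $R(G,p)$ of a multigraph $G$ is the probability that it stays connected when each edge is kept independently with probability $p$. Among graphs with $n$ vertices and $m$ edges, a single graph is known to maximize $R(G,p)$ for all $p$ when $0\le m-n\le3$. We settle the next case, $m-n=4$. Such a graph exists for exactly 71 values of $m$, the largest being 148. It is always unique, and we describe it.

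We also prove all parts of a conjecture of Landgren and Steif. For every $m$ and every $p$, each most reliable graph with $m-n=4$ arises from the Wagner graph by replacing the eight rails with paths whose lengths differ by at most one, and likewise the four rungs. The ratio of rung length to rail length tends to $\sqrt{10}-2$ as $m(1-p)\to\infty$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem at exceedance four}
How should $m$ unreliable edges be placed on $n$ vertices if the result is to have the best chance of staying connected? We allow loops and multiple edges, and write $\G_{n,m}$ for the set of connected graphs with these parameters. The \emph{exceedance} of such a graph is $k=m-n$, and its corank is $k+1$.

\begin{dfn}[Optimality]
Let $R(G,p)$ be the probability that $G$ stays connected when its edges are kept independently with probability $p\in(0,1)$. A maximizer of $R(\cdot,p)$ in $\G_{n,m}$ is \emph{$p$-optimal}. A graph which is $p$-optimal for all $p$ is a \emph{uniformly most reliable graph} (UMRG). It is \emph{uniquely optimal} if no other graph is $p$-optimal for any $p$.
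\end{dfn}

For $k\in\{1,2,3\}$ there is a uniquely optimal graph of every size. The case $k=3$ is the main theorem of Landgren and Steif~\cite{LS}, who corrected an earlier description by Wang. We take up the next case.

\begin{prb}
For $m\ge5$, describe the $p$-optimal graphs in $\G_{m-4,m}$ and decide whether there is a UMRG.
\end{prb}

Ath and Sobel~\cite{AS} expected that a subdivision of the Wagner graph $W$ would be a UMRG for every $m\ge12$. Among simple graphs, existence is known for $9\le m\le12$; see \cite{Myr,RW}. Romero and Safe~\cite{RS} showed that it fails for $m=20,32,44,\dots$. Romero~\cite{Rom} then identified the optimal graph for $p$ near 1 and proved that existence fails for all $m\ge171$. Nonexistence results for large graphs of other coranks are due to Brand, Cohen, Haber and Barzel~\cite{BCHB}. We know of no $m>12$ for which a UMRG of exceedance four had been shown to exist.

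Conjecture~1 of~\cite{LS} predicts that (a) all $p$-optimal graphs are weak subdivisions of $W$, (b) the optimum is unique for large $p$, (c) the rail chains are balanced and so are the rung chains, (d) the ratio of their lengths approaches $\sqrt{10}-2$, and (e) only finitely many uniquely optimal graphs exist. Romero's results give (b) and (e) for simple graphs with $m\ge12$. We prove the whole conjecture (Theorem~\ref{t.structure}). We also show that a UMRG exists exactly when $m$ is admissible in the following sense (Theorem~\ref{t.main}).

\begin{dfn}[Admissible size]
An integer $m\ge5$ is \emph{admissible} if it does not exceed the bound for its residue class:
\[
\begin{array}{c|cccccccccccc}
m\bmod12&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
\text{bound}&72&61&74&75&148&77&78&67&8&69&58&47
\end{array}
\]
\end{dfn}

\subsection{Summary of the paper}
Section~\ref{s.prel} recalls the distillation framework of~\cite{LS} and states two known analytic tools, which take the place of moving edges one at a time. Section~\ref{s.W} collects formulas for $W$ and defines the candidate graphs. Section~\ref{s.three} treats disconnecting sets of size 2 and 3, and Section~\ref{s.only} rules out every distillation other than $W$. We compare Wagner subdivisions for small $m$ in Section~\ref{s.small} and for large $m$ in Section~\ref{s.large}. The two theorems are stated and proved in Section~\ref{s.final}.

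Several steps end by substituting finitely many values into a displayed formula. In each case we say which values are needed and list all exceptions.

\section{Preliminaries}\label{s.prel}

\subsection{Weighted distillations}
The set $\D_4$ of 3-edge-connected cubic graphs on eight vertices has four members. They are $W$, the cube, and the graphs $D_1$ and $D_2$ obtained by expanding a vertex into a triangle in $K_{3,3}$ and in the triangular prism, respectively.

A \emph{weighting} of a cubic graph $D$ is a vector $x$ of nonnegative integers indexed by the edges, with no cycle of total weight zero. We identify it with the \emph{weak subdivision} in which $e$ becomes a path (a \emph{chain}) of length $x_e$; edges of weight zero are contracted. A set of weights is \emph{balanced} if they differ by at most one. We use the following consequence of \cite[Propositions 2.2 and 5.1, Theorem 5.2]{LS}.

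\begin{prop}\label{p.LS}
Let $G\in\G_{m-4,m}$ be $p$-optimal. Then some weighting $x$ of a graph in $\D_4$ has the same size and reliability function as $G$. If this weak subdivision is balanced or has no zero weight with respect to some graph in $\D_4$, then $G$ is itself a weighting of a graph in $\D_4$.
\end{prop}

The number of sets of $i$ edges whose deletion leaves $x$ connected is
\[
c_i(x)=\sum_{|I|=i,\ D-I\text{ connected}}\ \prod_{e\in I}x_e ,
\]
and $d_i=\binom mi-c_i$ counts the \emph{$i$-disconnections}. Put $z=p/(1-p)$. Maximizing $R$ amounts to maximizing
\[
F(x)=F_D(x)=\sum_{i=0}^{k+1}c_i(x)z^{k+1-i}.
\]
We evaluate these polynomials at real vectors as well. For $D\in\D_4$ we have $c_0=1$, $c_1=m$ and $c_2=(m^2-|x|^2)/2$, while $c_5$ counts spanning trees. Throughout, $e_i$ is the elementary symmetric polynomial and
\[
m=12q+r\quad(0\le r\le11),\qquad Q=q+1,\qquad \mu=m/12,\qquad V_r=r(12-r)/12 .
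\]
Thus $|x-\mu\one|^2$ equals $V_r$ for balanced $x$ and is at least $V_r+2$ otherwise.

\subsection{Concavity and stability}
The sets $I$ above are the independent sets of a matroid, so the following theorem of Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV} and Br\"and\'en and Huh~\cite{BH} applies to $F$ and to each $c_i$.

\begin{lem}\label{l.conc}
The generating polynomial of the independent sets of a matroid is log-concave on the nonnegative orthant. So is each of its homogeneous parts, and the Hessian of such a part has at most one positive eigenvalue there.
\end{lem}

If $d$ nonnegative numbers $\lambda_j$ have mean $\lambda$ and $\sum(\lambda_j-\lambda)^2=d(d-1)w^2$, where $w\ge0$, then $w\le\lambda$ and
\begin{equation}\label{amgm}
(\lambda-(d-1)w)(\lambda+w)^{d-1}\le\prod\lambda_j\le(\lambda+(d-1)w)(\lambda-w)^{d-1};
\end{equation}
see Rodin~\cite{Rod}. Bounding determinants by two moments in this way is classical in the theory of optimal designs~\cite{Cheng}. A polynomial is \emph{stable} if it has no zero with all coordinates in the open upper half-plane.

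\begin{lem}\label{l.stable}
Let $f$ be stable and homogeneous of degree $d\in\{4,5\}$, with nonnegative coefficients. For vectors $a>0$ and $x\ge0$, write $f(a+\zeta(x-a))=f(a)+L\zeta-A\zeta^2+\cdots$, and define $\lambda$ and $w$ by
\[
\lambda=1+\frac{L}{df(a)},\qquad \binom d2f(a)w^2=A+\frac{(d-1)L^2}{2df(a)}.
\]
Then $f(x)/f(a)$ lies between the bounds in~\eqref{amgm}. Moreover, for $0\le w'\le w$,
\[
f(x)/f(a)\le\lambda^d-\tbinom d2w'^2\lambda^{d-2}+2\tbinom d3w'^3\lambda^{d-3}.
\]
\end{lem}
\begin{proof}
By stability, $f(x+\zeta a)=f(a)\prod(\lambda_j+\zeta)$ with real $\lambda_j$, and these are nonnegative. Comparing coefficients gives the stated $\lambda$ and $w$. The upper bound in~\eqref{amgm} decreases in $w$, and its terms of order four and five in $w$ have a nonpositive sum.
\end{proof}

\section{The Wagner graph}\label{s.W}

\subsection{Formulas for ladders}
Let $W$ have vertex set $\mathbb Z_8$. The \emph{rail} from $i-1$ to $i$ has weight $x_i$, and the \emph{rung} from $i$ to $i+4$ has weight $g_i$. Rails $i$ and $i+4$ form \emph{segment} $i$. Put
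\[
s_i=x_i+x_{i+4},\qquad\delta_i=x_i-x_{i+4},\qquad h_i=g_{i-1}+g_i,\qquad S=s_1+\dots+s_4 ,
\]
so that $\delta_{i+4}=-\delta_i$. The cube, with any class of four parallel edges as rungs, is described by the same data with $\delta_{i+4}=\delta_i$.

Suppose that a proper subset $J$ of the rungs is broken. The remaining rungs divide the ladder into \emph{arcs} $I$ of consecutive segments. An arc consists of two paths of lengths $(s_I\pm\delta_I)/2$, where $s_I$ and $\delta_I$ are sums over consecutive indices. The graph stays connected if and only if no path loses two edges and at most one arc loses an edge from both paths. Hence
\begin{equation}\label{ladder}
F=\varepsilon(z+S)g_1g_2g_3g_4+\Phi-\frac14\sum_Iw_I\delta_I^2,\qquad w_I=\sum_J\ \prod_{i\in J}g_i\prod_{I'\ne I}(z+s_{I'}).
\end{equation}
Here $J$ ranges over the sets having $I$ as an arc, and $I'$ over their other arcs. We have $\varepsilon=1$ for $W$ and $\varepsilon=0$ for the cube. The term $\Phi$ is the same for both graphs and does not involve $\delta$.

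For $W$, the number $c_5$ is the Gram determinant of the lattice of integer flows. The four 4-cycles and the cycle of rails span a sublattice of index two, so
\begin{equation}\label{det}
c_5=\frac14\det\begin{pmatrix}
s_1+h_1&-g_1&0&g_4&\delta_1\\
-g_1&s_2+h_2&-g_2&0&\delta_2\\
0&-g_2&s_3+h_3&-g_3&\delta_3\\
g_4&0&-g_3&s_4+h_4&\delta_4\\
\delta_1&\delta_2&\delta_3&\delta_4&S\end{pmatrix}.
\end{equation}
Each weight multiplies a positive semidefinite matrix, so $c_5$ is stable.

Let $\ell$ and $g$ be the mean rail weight and the mean rung weight. Let $\bar x$ have these weights on all rails and all rungs, and put $y=x-\bar x$ and $t=4(g-\mu)$. Then $\ell=\mu-t/8$ and $|x-\mu\one|^2=|y|^2+\frac38t^2$. The arc decomposition gives
\begin{equation}\label{sym}
c_4(\bar x)=64\ell^4+176\ell^3g+136\ell^2g^2+32\ell g^3+g^4,\qquad c_5(\bar x)=8\ell(2\ell^2+4\ell g+g^2)^2 .
\end{equation}
By symmetry and Lemma~\ref{l.conc}, each $c_i$ is nonincreasing along the segment from $\bar x$ to $x$.

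To apply Lemma~\ref{l.stable} to $c_4$, we add a small correction. Let $V'\le|y|^2$ be the sum of the squared deviations of the even rails from their mean and of the odd rails from theirs.

\begin{lem}\label{l.P}
Let $N=x_0x_2x_4x_6+x_1x_3x_5x_7$. Then $P=c_4+2N$ is stable, and $N\ge2\ell^4-\ell^2V'$ for all $x\ge0$.
\end{lem}
\begin{proof}
Stability is preserved by taking the multiaffine part and by complementing all monomials~\cite{COSW}. Apply both operations to $\prod_v\sum_{e\ni v}x_e$. The coefficient of a 4-set $I$ then counts the bijections assigning to each vertex an incident edge outside $I$. This is $2^c$ if $W-I$ consists of $c$ unicyclic components, and zero otherwise. Two components occur only for the two sets in $N$, so the polynomial is $2P$.

Four nonnegative numbers with mean $b$ and sum of squared deviations $\sigma$ have product at least $\max(0,b^4-\frac34b^2\sigma)$, by~\eqref{amgm}. Their product plus $\ell^2\sigma$ is therefore at least $\min(b^4,\frac43\ell^2b^2)\ge4\ell^3b-3\ell^4$. Add this inequality for the even and the odd rails.
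\end{proof}

\subsection{Second-order terms}
The derivative $\partial_e\partial_fc_4$ equals $c_2$ of $W-e-f$, which is $e_2$ of the total weights of its series classes, bridges excluded. At $\bar x$, its coefficients with respect to $(\ell^2,\ell g,g^2)$ are
\begin{equation}\label{hess}
\begin{array}{ll}
\text{rails at distance }1,2,3,4:&(14,16,3),\ (14,20,5),\ (14,20,6),\ (12,20,6),\\
\text{consecutive, opposite rungs}:&(22,16,1),\ (24,16,1),\\
\text{adjacent, nonadjacent rail and rung}:&(14,16,3),\ (19,18,3).
\end{array}
\end{equation}
A hat will denote deviation from the value at $\bar x$. The expansions of $c_3$, $P$ and $c_5$ at $\bar x$ have no linear term in $y$. Their quadratic terms are $-A_3$, $-A_4$ and $-\frac14\ell(\ell+g)^2\Lambda$, where
\begin{align*}
A_3={}&(6\mu-\ell)\textstyle\sum\hat x_i^2+g\sum\hat x_i\hat x_{i+1}+(6\mu-g)\sum\hat g_i^2+\ell\sum\hat s_i\hat h_i,\\
A_4={}&(7\ell^2+10\ell g+3g^2)\textstyle\sum\hat x_i^2+(4\ell g+3g^2)\sum\hat x_i\hat x_{i+1}+(g^2-2\ell^2)\sum\hat x_i\hat x_{i+2}\\
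&+(12\ell^2+8\ell g+\tfrac12g^2)\textstyle\sum\hat g_i^2+2\ell^2\sum\hat g_i\hat g_{i+1}+(5\ell^2+2\ell g)\sum\hat s_i\hat h_i,\\
\Lambda={}&16\textstyle\sum(\hat s_i+\theta\hat h_i)^2+32\nu\sum\hat g_i^2+32\kappa^2\sum\hat s_i\hat s_{i+1}+\frac{8\nu}\theta\sum(\delta_i^2+2\kappa\delta_i\delta_{i+1}).
\end{align*}
Here $\theta=\ell/(\ell+g)$, $\kappa=(1-\theta)/2$ and $\nu=1-2\kappa^2$. Sums involving $\hat x$ have eight terms and the others four. The first formula comes from $c_3=e_3-\sum_v\prod_{e\ni v}x_e$ and the second from~\eqref{hess}. For the third, expand the logarithm of~\eqref{det}. At $\bar x$ the upper left block is $2(\ell+g)(\mathrm{Id}-\kappa B)$ with $B^2=2\,\mathrm{Id}$, so its inverse is $(\mathrm{Id}+\kappa B)/(2\nu(\ell+g))$.

\begin{lem}\label{l.eig}
If $5/6\le g/\ell\le7/5$, then
\[
A_3\ge3.88\mu|y|^2,\qquad A_4\ge11.9\mu^2|y|^2+2\ell^2V',\qquad\Lambda\ge17.3|y|^2 .
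\]
If $g=\ell$, then $11.9$ may be replaced by $12$.
\end{lem}
\begin{proof}
Use orthonormal Fourier coordinates on the rails and on the rungs. The only coupling is between rail frequency 2 and rung frequency 1, through a block $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The entries are as follows.
\[\small
\begin{array}{l|lll}
&A_3&A_4&\Lambda\\\hline
\text{rails, }1\text{ and }3&6\mu-\ell\pm g/\sqrt2&7\ell^2+10\ell g+3g^2\pm(4\ell g+3g^2)/\sqrt2&16\nu(1\pm\sqrt2\kappa)/\theta\\
\text{rails, }4&6\mu-\ell-g&5\ell^2+6\ell g+g^2&32\nu\\
\text{rungs, }2&6\mu-g&10\ell^2+8\ell g+g^2/2&32\nu\\
a&6\mu-\ell&9\ell^2+10\ell g+2g^2&32\\
b&\ell&5\ell^2+2\ell g&32\theta\\
c&6\mu-g&12\ell^2+8\ell g+g^2/2&32(\theta^2+\nu)
\end{array}
\]
Note that $3\mu=2\ell+g$, and that $V'$ is the squared norm in rail frequencies 1, 2 and 3. All eigenvalues of $A_3$ are at least $6\mu-\ell-\max(\ell,g)\ge\frac{66}{17}\mu$. The least eigenvalue of $A_4-2\ell^2V'$ is $5\ell^2+6\ell g+g^2\ge11.95\mu^2$, the others exceeding $12.4\mu^2$. The least eigenvalue of $\Lambda$ over the interval is about $17.38$, attained in the block at $g/\ell=5/6$.
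\end{proof}

\begin{dfn}[Double balance, class]
A weighting of $W$ is \emph{doubly balanced} if its rails are balanced and its rungs are balanced. Its \emph{class} is $(u,v)$, where $u$ is the distance from $S$ to $8\mathbb Z$ and $v$ is the distance from $m-S$ to $4\mathbb Z$.
\end{dfn}

Put $V(u,v)=u(8-u)/8+v(4-v)/4\le3$. Then $|y|^2$ equals $V(u,v)$ if $x$ is doubly balanced, and is at least $V(u,v)+2$ otherwise.

\subsection{The candidates}
In a balanced weighting, the edges of weight $q+1$ are \emph{long} and the others \emph{short}.

\begin{dfn}[$H_m$ and $G_m$]\label{d.G}
Let $H_m$ be the balanced weighting of $W$ whose long edges are the first $r$ of
\[
g_1,\ g_3,\ g_2,\ g_4,\ x_0,\ x_3,\ x_6,\ x_1,\ x_4,\ x_7,\ x_2 .
\]
Let $G_m=H_m$, with two exceptions. If $r=8$, the long edges of $G_m$ are the rungs and the even rails. The graph $G_6$ consists of six parallel edges; it arises from $W$ by contracting the edges at vertex 0 and the path $3,2,6,5$.
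\end{dfn}

For $m\ge12$, $G_m$ is the graph found in~\cite{Rom}. For $r=8$, the pair $G_m,H_m$ is that of~\cite{RS}. Table~\ref{tb.cand} gives $c_4$ and $c_5$, computed from the arc decomposition and~\eqref{det}.

\begin{table}[ht]
\centering\small
\caption{The coefficients of $c_4(H_m)$ and $c_5(H_m)$ after the leading ones, 409 and 392. The variable is $q$ for $r\le7$ and $Q$ for $r\ge8$.}\label{tb.cand}
$\begin{array}{clll}\toprule
r&c_4&c_5&E_r\\\midrule
0&0,0,0,0&0,0,0,0,0&0\\
1&137,0,0,0&168,0,0,0,0&28.8\\
2&274,41,0,0&336,72,0,0,0&43.2\\
3&411,119,9,0&504,200,24,0,0&59.2\\
4&548,238,36,1&672,400,96,8,0&60.8\\
5&684,384,82,5&833,636,210,28,1&72.1\\
6&820,570,160,15&994,937,403,77,5&71.2\\
7&956,795,277,34&1155,1298,690,172,16&63.3\\
8&-544,231,-34,1&-644,366,-86,7,0&59.1\\
8\ (G_m)&-544,232,-32,0&-644,352,-64,0,0&\\
9&-408,119,-9,0&-483,190,-24,0,0&48.3\\
10&-272,40,0,0&-322,65,0,0,0&42.5\\
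11&-136,0,0,0&-161,0,0,0,0&31.6\\\bottomrule
\end{array}$
\end{table}

\emph{From here until Section~\ref{s.final} we assume $m\ge10$.} Let $t_0=\min(r,4)-r/3$ be the value of $t$ for $H_m$, and let $\lambda_0=\mu+t_0/280$. Rewriting the rows of the table in powers of $\mu$ and of $\lambda_0$ gives
\begin{align}
c_4(H_m)&\ge409\mu^4+t_0\mu^3-(12V_r+10.5)\mu^2,\label{H4}\\
c_5(H_m)&\ge392\lambda_0^5-E_r\lambda_0^3.\label{H5}
\end{align}

\section{Minimizing 2- and 3-disconnections}\label{s.three}
Clearly $c_2$ is maximized exactly by the balanced weightings. For $D\in\D_4$, let
\[
\tilde c_3(x)=e_3(x)-\sum_v\prod_{e\ni v}x_e .
\]
This equals $c_3$ for $W$. In general it exceeds $c_3$ by the weight products of the nontrivial 3-edge cuts. Following~\cite{Rom}, a balanced weighting is \emph{vertex-fair} if the numbers $k_v$ of long edges at the vertices are balanced. Note that $G_m$ is vertex-fair.

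\begin{lem}\label{l.c3}
Every weighting $x$ of $D\in\D_4$ satisfies $\tilde c_3(x)\le c_3(G_m)$. If $m\ge12$, equality requires $x$ to be vertex-fair. If $x$ is imbalanced, then $\tilde c_3(x)<c_3(H_m)$.
\end{lem}
\begin{proof}
For balanced $x$ the subtracted sum is $\sum_vq^{3-k_v}Q^{k_v}$ with $\sum k_v=2r$, and the claims follow by convexity, as in \cite[Section~6.2]{LS}. It remains to prove the last statement.

Put $a=\mu\one$, $\eta=x-a$ and $\Sigma=\sum_v(\sum_{e\ni v}\eta_e)^2$. Then
\begin{equation}\label{c3}
\tilde c_3(x)=212\mu^3-(4|\eta|^2+\tfrac12\Sigma)\mu+\tilde c_3(\eta).
\end{equation}
Two vertex stars share at most one edge, so $\tilde c_3$ enumerates the bases of a matroid of rank three. By Lemma~\ref{l.conc}, its symmetric trilinear form $\beta$ satisfies $\beta(x,x,x)\beta(x,a,a)\le\beta(x,x,a)^2$. Here $\beta(x,a,a)=212\mu^3$, and for imbalanced $x$ we have $0\le\beta(x,x,a)\le212\mu^3-\frac43(V_r+2)\mu$. Hence
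\[
\tilde c_3(x)\le212\mu^3-\tfrac83(V_r+2)\mu+0.21/\mu .
\]
Now apply~\eqref{c3} to $H_m$. If $r\ne6$, it has $\frac43V_r+\frac12\Sigma\le4.64$ and $|\tilde c_3(\eta)|\le0.3$. So $c_3(H_m)$ exceeds the bound by at least $0.69\mu-0.3-0.21/\mu>0$. If $r=6$, these two quantities are 5 and 0, and the excess is $\mu/3-0.21/\mu>0$.
\end{proof}

\section{Only Wagner subdivisions can be $p$-optimal}\label{s.only}

\subsection{The cube}
We use the half-twist which was applied to the prism in \cite[Section~9.2]{LS}.

\begin{prop}\label{p.cube}
A $p$-optimal weighting of the cube is a weak subdivision of $W$.
\end{prop}
\begin{proof}
If some weight is zero, regard that edge as a rung. The two ladders become isomorphic when a rung is contracted, so we are done. Suppose that all weights are positive, and call a segment odd if $s_i$ is odd. We pass to $W$, keeping every $s_i$ and $g_i$ and choosing new $\delta_i\in\{0,\pm1\}$. In~\eqref{ladder} this gains $(z+S)g_1g_2g_3g_4$. Since $\delta_I\equiv s_I\pmod2$, an arc with new $|\delta_I|\le1$ loses nothing, and an arc with $|\delta_I|=2$ loses at most $w_I$.

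\emph{Case 1:} There are zero, one or three odd segments. The nonzero terms of the sequence $(\delta_i)$ can then alternate in sign, and nothing is lost.

\emph{Case 2:} There are two odd segments. If they are 1 and 2, take $\delta_1=-\delta_2$. Only the arc $(2,3,4,5)$ loses, and it has $w_I=g_2g_3g_4$. If they are 1 and 3, take $\delta_1=\delta_3$. Only the arcs containing $(1,2,3)$ lose, and their $w_I$ add up to $g_1g_2(z+s_4+g_3+g_4)$. Both losses are smaller than the gain, since $S\ge s_4+6$.

\emph{Case 3:} All four segments are odd, for each of the three choices of rungs. By~\eqref{ladder}, optimality forces $\delta=\pm(1,-1,1,-1)$ for each choice. On each class of parallel edges, the weight is then an affine function of the other two cube coordinates with slopes $\pm1$, so its mean is a positive integer. Replacing the weights by these means amounts to averaging over the coordinate reflections. By Lemma~\ref{l.conc} this does not decrease $F$, and it leads to Case~1.

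In every case, optimality is contradicted.
\end{proof}

\subsection{Distillations with a triangle}
Let $c_3^*(j)$ and $c_4^*(j)$ be the maxima of $c_3$ and $c_4$ over $\G_{j-3,j}$. By \cite[Theorem~9.7 and its proof]{LS}, both are attained by an explicit balanced weak subdivision of $K_{3,3}$. This gives
\[\small
\begin{array}{c|ccccccccccccc}
j&6&7&8&9&10&11&12&13&14&15&16&17&18\\\hline
c_3^*&20&33&52&78&104&137&178&226&284&353&430&520&624\\
c_4^*&12&24&45&81&117&168&240&328&448&600&780&1008&1296
\end{array}
\]
By scaling and continuity, the case $9\mid j$ shows that $c_3\le78(j/9)^3$ and $c_4\le81(j/9)^4$ for all nonnegative real weights of total $j$ on $K_{3,3}$ or the prism. In particular $c_4^*(j)\le j^4/81$, which we use for $j$ outside the table.

\begin{prop}\label{p.tri}
A $p$-optimal weighting $x$ of $D_1$ or $D_2$ is a weak subdivision of $W$.
\end{prop}
\begin{proof}
Call an edge leaving a triangle a \emph{leg}. A contracted leg can be expanded again so as to destroy its triangle. This turns $D_1$ into $W$, and $D_2$ into $D_1$ or $W$. It therefore suffices to assume that all legs have positive weight and to prove $F(x)<F(G_m)$. We know that $c_2(x)\le c_2(G_m)$, and Lemma~\ref{l.c3} gives $c_3(x)\le c_3(G_m)-1$.

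Let a triangle have weights $a=(a_1,a_2,a_3)$ with sum $T$, and let $\partial_i$ refer to the leg opposite $a_i$. Contracting the triangle gives a weighting $x'$ of a graph $K$, which is $K_{3,3}$ or the prism. We sort the outcomes by the broken triangle chains, as in the star--triangle transformation:
\begin{align}
F(x)&=(z+T)F_K+(a_2a_3\partial_1+a_1a_3\partial_2+a_1a_2\partial_3)F_K+a_1a_2a_3\partial_1\partial_2F_K\label{st1}\\
&=zF_K(x')+TF_K(x'+\phi).\label{st2}
\end{align}
Here $\phi=(a_2a_3,a_1a_3,a_1a_2)/T$ is added to the legs. The second line holds because the three mixed derivatives $\partial_i\partial_jF_K$ coincide and $\partial_1\partial_2\partial_3F_K=0$. With $M=m-T+e_2(a)/T$, we obtain
\begin{equation}\label{test}
c_4(x)\le c_4^*(m-T)+\tfrac{26}{243}TM^3,\qquad c_5(x)\le\tfrac1{81}TM^4 .
\end{equation}

\emph{Case 1:} $m\ge31$. Use $M\le m-2T/3$ and maximize over real $T$. This gives $c_4(x)\le403.1\mu^4$ and $c_5(x)\le377.5\mu^5$. By Table~\ref{tb.cand}, both are below the values for $G_m$.

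\emph{Case 2:} $12\le m\le30$. For each $T$, evaluate~\eqref{test} at the balanced triple $a$, and if necessary at the triple with the next largest $e_2(a)$. Both bounds are below the values for $G_m$, except for
\[
a=(1,1,2),\ 14\le m\le17;\qquad a=(1,2,2),\ 15\le m\le19;\qquad a=(2,2,2),\ 17\le m\le21 .
\]
In these cases $0<\phi_i<1$. As $F_K$ is multiaffine, $F_K(x'+\phi)$ is its expected value when leg $i$ is lengthened by one with probability $\phi_i$, independently. For $i=3,4$ we get $Tc_i(x'+\phi)\le\sum_{j=0}^3\pi_jc_i^*(m-T+j)$, where $\pi$ is $\frac14(3,7,5,1)$, $\frac1{25}(9,48,52,16)$ or $\frac29(1,6,12,8)$ for the three triples. Together with \eqref{st2} and~\eqref{test}, this bounds the exceptions as follows.
\[\small
\begin{array}{c|cccccccc}
m&14&15&16&17&18&19&20&21\\\hline
c_4(x)\le&713&935&1212&1554&1965&2462&3052&3747\\
c_4(G_m)&724&948&1232&1564&1974&2471&3056&3738\\\hline
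c_5(x)\le&791&1117&1555&2036&2752&3656&4771&6186\\
c_5(G_m)&800&1120&1568&2100&2808&3723&4800&6240
\end{array}
\]
Only $m=21$ remains, and there $F(G_m)-F(x)\ge z^2-9z+54>0$.

\emph{Case 3:} $m\in\{10,11\}$. Now~\eqref{test} suffices except for the balanced triples with $(m,T)=(10,3)$, $(10,4)$ or $(11,3)$. Since the legs are positive, $\partial_iF_K$ belongs to a graph of exceedance two with at most $m-T-1$ edges. Likewise $\partial_1\partial_2F_K$ belongs to a graph of exceedance one with at most $m-T-3$ edges. The largest numbers of spanning trees are $8,16,24$ for exceedance two and sizes $5,6,7$, and $3,5,8$ for exceedance one and sizes $3,4,5$ \cite[Theorem~8.3, Proposition~4.1]{LS}. Bound their other coefficients by binomial coefficients. Then~\eqref{st1} bounds $(c_4,c_5)$ by $(172,125)$, $(148,94)$ and $(269,215)$, respectively. The values for $G_{10}$ and $G_{11}$ are $(177,135)$ and $(273,231)$.
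\end{proof}

\section{Zeroing in on $G_m$}\label{s.small}
From now on $x$ is a weighting of $W$, and weightings related by an automorphism of $W$ are identified. Call $m\ge10$ \emph{small} if it is admissible or belongs to $\{20,32,44,56\}$. Every $m$ from 10 to 58 is small.

\subsection{Minimizing 4-disconnections}

\begin{lem}\label{l.bal}
Let $x\ne G_m$ be balanced. If $r\ne8$ or $x$ is vertex-fair, then $c_4(x)\le c_4(G_m)$. The inequality is strict unless $m\in\{15,17\}$.
\end{lem}
\begin{proof}
At $\one$, the derivative of $c_4$ is 137 for a rung and 136 for a rail. Together with~\eqref{hess}, this settles $r\le2$ and $r\ge10$. So let $3\le r\le9$, which implies $q\ge1$.

The graph $W$ has fourteen minimal cuts of size four. Twelve are \emph{trivial}, meaning that they isolate an edge, and the other two consist of the even rails and of the odd rails. If the cut $B$ contains $n_B$ long edges, then
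\[
c_4(x)=e_4(x)-\sum_v\Psi(k_v)-\sum_B\varphi(n_B),\quad\Psi(j)=q^{3-j}Q^j(m-3q-j),\quad\varphi(j)=q^{4-j}Q^j .
\]
The second differences of $\Psi$ are at least $q(7q+r-2)$, and those of $\varphi$ are $q^2,qQ,Q^2$. The sum $\sum n_B$ is $4r$ plus the number of long rails, so $G_m$ minimizes it.

\emph{Case 1:} $x$ is not vertex-fair. Then $\sum\Psi(k_v)$ exceeds its value for $G_m$ by at least $q(7q+r-2)$. Bound $\varphi$ from below by the increasing affine function which agrees with it at $j$ and $j+1$. The sum $\sum\varphi(n_B)$ can fall below its value for $G_m$ by at most the slack of $G_m$ in this bound. With superscripts for multiplicities, we have
\[\small
\begin{array}{c|cccccc}
r&3&4&5&6&7&9\\\hline
n_B\text{ for }G_m&0^61^42^4&0^62^8&0^31^32^63^2&0^11^42^53^4&1^32^63^44^1&2^43^74^3\\
j&0&1&1&1&2&2\\
\text{slack}&4q^2&6q^2&5q^2+2q&5q^2+4q&4q^2+5q+1&3Q^2
\end{array}
\]
Each slack is less than $q(7q+r-2)$.

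\emph{Case 2:} $x$ is vertex-fair, so that only $\sum\varphi(n_B)$ varies. If $k_v$ takes two values, call the vertices with the rarer value \emph{special}; for $r=6$, take those with $k_v=2$. The trivial cut at an edge $vw$ has $n_B=k_v+k_w$ if the edge is short, and two less if it is long. So the trivial cuts contribute a constant plus a \emph{penalty} for each edge joining two special vertices. This penalty is a second difference of $\varphi$.
\begin{itemize}
\item If $r=3$ or $5$, then $G_m$ has penalty $q^2$. The weighting $x$ has more long rails, which adds at least $q^3$ to the nontrivial cuts. Equality requires $q=1$.
\item If $r=4$, there is no penalty, and $x$ has more long rails than $G_m$.
\item If $r=6$, then $G_m$ has penalty $3q^2$. Two long rails at distance 2 or 4 give penalty $2q^2+Q^2$ or $4q^2$, and save nothing on the nontrivial cuts. With more long rails, the penalty is at least $2q^2$ and the nontrivial cuts increase by at least $q^2Q$.
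\item If $r=7$ or $9$, then $G_m$ has no penalty. It is also the only vertex-fair weighting in which the number of long rails is least and is split as evenly as possible between the two parities.
\item If $r=8$, there is no penalty and the short edges form a perfect matching. The nontrivial cuts contribute $\varphi(4)+\varphi(j)$ with $j\in\{0,2,4\}$, and $j=0$ only for $G_m$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{l.imb}
If $m$ is small and $x$ is imbalanced, then $c_4(x)<c_4(H_m)$.
\end{lem}
\begin{proof}
Suppose not. By Lemma~\ref{l.conc}, $c_4\ge c_4(H_m)$ on the whole segment from $H_m$ to $x$. We may therefore replace $x$ by a real vector with $|y|^2+\frac38t^2=U$, where $U=V_r+2\le5$.

Expand $P$ at $\mu\one$. By~\eqref{sym} and Lemma~\ref{l.eig}, the constant term is $413\mu^4$, the linear term is $-t\mu^3$, and the quadratic term is at most $-A\mu^2$, where
\[
A=12|y|^2+2V'+\tfrac{39}8t^2=12U+2V'+\tfrac38t^2\le14U .
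\]
With $\lambda=\mu-t/1652$, Lemmas \ref{l.stable} and~\ref{l.P} give
\[
c_4(x)\le413\lambda^4-A\lambda^2+1.404\,U^{3/2}\lambda-4\ell^4+2\ell^2V' .
\]
We have $|t|\le3.8\mu$. In this range $413\lambda^4-4\ell^4$ is concave in $t$, hence at most $409\mu^4+t\mu^3$. Also $A\lambda^2\ge(A-0.33)\mu^2$. Comparison with~\eqref{H4} now yields
\begin{equation}\label{contra}
\Theta+1.41\,U^{3/2}/\mu>13.1,\qquad\text{where }\Theta=\mu(t-t_0)-\tfrac38t^2+2V'(\ell^2/\mu^2-1).
\end{equation}

The term $1.41\,U^{3/2}/\mu$ is below $11.9$ for all $m\ge10$. If $t\le0$, then $V'\le U-\frac38t^2$ gives $\Theta\le1$. (For $m\ge11$, use $U\le3.5\mu$ to get $\Theta\le0.84|t|-0.25t^2$. For $m=10$, substitute directly.) This contradicts~\eqref{contra}.

If $0<t\le\sqrt{8U/3}$, drop the last term of $\Theta$, which is nonpositive. The left side of~\eqref{contra} is then convex in $\mu$, so only the first and last small $m$ in each residue class matter. For the first, $\Theta\le\frac23\mu^2-t_0\mu\le\frac23$. For the last, the left side is largest at $t=\sqrt{8U/3}$ and is below $12.6$, the worst case being $m=72$. Again~\eqref{contra} fails.
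\end{proof}

\subsection{Maximizing the number of spanning trees}
The \emph{pattern} of $x$ is the list $(g_1-q,\dots,g_4-q;\ s_1-2q,\dots,s_4-2q)$, up to symmetry. We write its entries as digits, with a bar for a minus sign. A doubly balanced weighting is determined by its pattern and the signs of the $\delta_i$. Tables~\ref{tb.fam} and~\ref{tb.spor} give $c_5(x)-c_5(H_m)$ for certain patterns, computed from~\eqref{det} with the best choice of signs.

\begin{table}[ht]
\centering\small
\caption{Families of competitors. The first eleven differences are negative for admissible $m\ge10$ and positive for all larger $m$. The last four are negative.}\label{tb.fam}
$\begin{array}{cll@{\qquad}cll}\toprule
r&\text{pattern}&\text{difference}&r&\text{pattern}&\text{difference}\\\midrule
0&1100;0\bar200&14q^4-84q^3-2q^2+4q&9&2111;0022&7Q^4-50Q^3+24Q^2\\
1&1101;\bar1\bar100&14q^4-73q^3-29q^2+3q+1&10&2111;1121&7Q^4-44Q^3+26Q^2-4Q\\
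2&1101;\bar1000&7q^4-41q^3-29q^2-5q&11&2111;1122&7Q^4-37Q^3+15Q^2\\
3&1111;\bar1000&7q^4-36q^3-42q^2-12q-1\\
4&2211;0\bar200&14q^4-156q^3-174q^2-32q+4&6&1111;1010&-5q^3-9q^2-5q-1\\
5&2111;0000&7q^4-36q^3-42q^2-12q-1&6&1111;2000&-9q^3-3q^2+3q+1\\
6&2111;0010&7q^4-34q^3-60q^2-26q-3&10&1111;1212&-5Q^3\\
7&1121;1100&7q^4-27q^3-67q^2-41q-7&10&1111;0222&-9Q^3\\\bottomrule
\end{array}$
\end{table}

\begin{table}[ht]
\centering\small
\caption{Isolated competitors.}\label{tb.spor}
$\begin{array}{rlr@{\qquad}rlr@{\qquad}rlr}\toprule
m&\text{pattern}&\text{diff.}&m&\text{pattern}&\text{diff.}&m&\text{pattern}&\text{diff.}\\\midrule
10&0111;2212&-5&17&1100;1011&-28&72&1111;\bar1\bar1\bar1\bar1&-2659\\
11&0111;2222&-7&17&1100;1002&-31&74&1111;\bar1\bar100&-845\\
14&1100;0000&-8&18&0111;1101&-17&74&1111;\bar10\bar10&-2280\\
15&1100;0001&-9&18&0111;1200&-20&78&2121;0000&-311\\
15&1010;1000&-20&19&0111;2200&-27&78&2211;0000&-2039\\
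15&1000;0011&-13&29&0111;1100&-127&148&2211;\bar1\bar100&-16978\\
17&0111;1100&-12&69&2211;1011&-1417&148&1222;\bar10\bar1\bar1&-19786\\
17&0111;0200&-20&69&1222;1100&-2912&148&1222;00\bar2\bar1&-26368\\
17&0111;0110&-39&72&0111;\bar10\bar1\bar1&-1572&148&2222;\bar1\bar1\bar1\bar1&-30926\\\bottomrule
\end{array}$
\end{table}

\begin{prop}\label{p.trees}
Let $m$ be small and $x\ne H_m$. If $r=8$, assume that $x$ is imbalanced. Then $c_5(x)<c_5(H_m)$.
\end{prop}
\begin{proof}
We derive a sufficient condition, and then show that it covers everything outside the two tables.

\emph{Step 1: The condition.} In this proof $\Lambda$ is taken with $\theta=\frac12$. By~\eqref{sym}, the expansion of $c_5$ at $\mu\one$ begins $392\mu^5+7t\mu^4-(\Lambda+8.5t^2)\mu^3$. The number $j=t-t_0$ is an integer. Put $\lambda=\lambda_0+j/280$, take any $\Lambda'\in[0,\Lambda]$, and let $E=\Lambda'+8.55t^2$. Lemma~\ref{l.stable} gives
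\[
c_5(x)\le392\lambda^5-E\lambda^3+E^{3/2}\lambda^2/31.3 .
\]
The right side of~\eqref{H5} is convex in $\lambda_0$, so it is bounded below by its tangent at $\lambda$. Hence $c_5(H_m)-c_5(x)\ge\lambda^3\Gamma$, where
\begin{equation}\label{gamma}
\Gamma=E-E_r-7j\lambda-\frac1\lambda\Bigl(\frac{E^{3/2}}{31.3}-\frac{3jE_r}{280}\Bigr).
\end{equation}
For fixed $r$, $j$ and $\Lambda'$, this is concave in $\lambda$. To prove $\Gamma>0$ on a range of $q$, it is enough to evaluate it at the two ends.

Taking $\Lambda'=0$ gives $\Gamma>0$ for $j=\pm6$ and all small $m$. Now $c_5(\bar x)$ is log-concave in $j$, and it is at least $c_5(H_m)$ at $j=0$. Thus $c_5(x)\le c_5(\bar x)<c_5(H_m)$ whenever $|j|\ge6$.

\emph{Step 2: The least values of $\Lambda$.} If $x$ is not doubly balanced, then $\Lambda\ge17.3(V(u,v)+2)$. Suppose that it is doubly balanced. Since $\Lambda$ depends only on $y$, we may take all weights in $\{0,1\}$. Then $\Lambda$ is a term $\Lambda_0$, depending only on the rails, plus
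\[
0,\qquad25\pm8(s_1+s_2-s_3-s_4),\qquad28,\qquad36+16(s_2-s_4)
\]
for the rung weights $0000$, $1000$ or $0111$, $1010$, and $1100$, respectively. The term $\Lambda_0$ is unchanged by $s_i\mapsto2-s_i$. Its minimum over the signs of $\delta$ is 0 for $s=0000$, and otherwise
\[\small\setlength{\arraycolsep}{4pt}
\begin{array}{c|cccccccccccc}
s&1000&1100&1010&2000&1110&2010&2100&1111&2110&2020&2101&2200\\\hline
\Lambda_0&25.5&37&42&46&39.5&53.5&57.5&42&51&56&60&64
\end{array}
\]
This yields the next table. Each number without brackets is the least $\Lambda$ of one doubly balanced pattern in the class. All weightings not accounted for in this way have $\Lambda$ at least the number in brackets.
\[\small
\begin{array}{c|lllll}
&u=0&u=1&u=2&u=3&u=4\\\hline
v=0&0\ [34]&25.5\ [49]&37,42,46\ [60]&39.5\ [53.5]&42\ [51]\\
v=1&25\ [47]&42.5\ [58.5]&46,55,62\ [67]&56.5,58.5\ [70.5]&57\ [60]\\
v=2&28,36\ [51]&45.5,53.5\ [61.5]&50,57\ [65]&59.5,61.5\ [67.5]&[64]
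\end{array}
\]

\emph{Step 3: Evaluation.} Fix $r$ and $|j|\le5$. The rail total is $\max(r-4,0)-j$ modulo 8 and the rung total is $\min(r,4)+j$ modulo 4, which determines the class. Insert its entries as $\Lambda'$ into~\eqref{gamma}, in increasing order, until $\Gamma>0$ at both ends of the range of $q$. Where an entry fails at an end, move that end inward until it succeeds. For $r=8$ and $j=0$, the weighting is not doubly balanced, and we use $\Lambda'=69$.

The result is that $\Gamma>0$ for everything except doubly balanced weightings with the pattern of $H_m$ or with a pattern in Table~\ref{tb.fam} or~\ref{tb.spor}. For example, $m=14$ and $j=-1$ give class $(1,1)$, $E=43.45$, $\lambda=327/280$ and $\Gamma>0.19$. All differences in the two tables are negative for small $m$. Within the pattern of $H_m$, the other choices of signs decrease~\eqref{det}.
\end{proof}

\section{Balancing rails and rungs for large $m$}\label{s.large}

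\begin{prop}\label{p.large}
If $m\ge59$, every $p$-optimal weighting $x$ of $W$ is doubly balanced and has no zero weight.
\end{prop}
\begin{proof}
We may assume that $x$ is imbalanced. Then $H_m$ has larger $c_2$, and larger $c_3$ by Lemma~\ref{l.c3}. By \eqref{H4} and~\eqref{H5}, $c_4(H_m)>407.5\mu^4$ and $c_5(H_m)>391.1\mu^5$. The values~\eqref{sym} are below these bounds at $g/\ell=5/6$ and $g/\ell=7/5$. By log-concavity they are also below them outside this interval. Optimality therefore forces $5/6\le g/\ell\le7/5$. In particular $\ell,g\ge\frac{15}{17}\mu>4$, and only double balance remains to be shown.

Suppose that it fails. Let $(u,v)$ be the class of $x$, and put $U=V(u,v)+2$. Move $x$ toward $\bar x$ until $|y|^2=U$, which decreases no $c_i$. We compare the result with a doubly balanced weighting $x^*$ having the same $\bar x$. The $u$ rails of $x^*$ which differ from the rest are the first $u$ of $x_0,x_3,x_6,x_1$. The $v$ rungs which differ from the rest are opposite if $v=2$. The sum $\sum\hat s_i\hat h_i$ averages to zero over the four rotations of the rungs, so we can choose one for which it is nonpositive.

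Over our interval of ratios, the remaining parts of $A_4$ and $\Lambda$ at $x^*$ are bounded above as follows.
\[
\begin{array}{c|cccc|cc}
&u=1&u=2&u=3&u=4&v=1&v=2\\\hline
A_4/\mu^2&17.3&27&30&33&15.5&19.1\\
\Lambda&27.3&38.6&40.6&45.2&26.3&28.7
\end{array}
\]
Adding a rail entry and a rung entry gives $A_4\le10.5\mu^2U$ and $\Lambda\le15.3U$ at $x^*$. Clearly $c_2(x^*)>c_2(x)$. For $i=3,4,5$ we compare the \emph{losses} $c_i(\bar x)-c_i(\cdot)$, using Lemma~\ref{l.eig}, $2\le U\le5$ and $\mu\ge59/12$.

\emph{The loss in $c_3$.} The cubic term is $\frac13\sum y_e^3-\sum_v\prod_{e\ni v}y_e$, which has modulus at most $\sum|y_e|^3$. So $x$ loses at least $3.88\mu U-U^{3/2}>3.4\mu U$. At $x^*$ we have $\sum\hat x_i\hat x_{i+1}\le0$ and $|y_e|\le1$. Its loss is therefore at most $(5.12\mu+1)V(u,v)\le3.2\mu U$.

\emph{The loss in $c_4$.} Apply Lemma~\ref{l.stable} to $P$ with $a=\bar x$, noting that $P(\bar x)>405\mu^4$. For $x$, choose $w'$ with
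\[
6P(\bar x)w'^2=11.9\mu^2U+2\ell^2V'\le14.15\mu^2U .
\]
Then $w'<0.035$. By Lemma~\ref{l.P}, the loss is at least $(11.9-\frac43w'\cdot14.15)\mu^2U>11.2\mu^2U$. For $x^*$ we have $w<0.03$, so the lower bound in~\eqref{amgm} shows that $P$ drops by at most $1.041\cdot10.5\mu^2U$. The even rails and the odd rails of $x^*$ have means within $1/8$ of $\ell$, so $2N\le4\ell^4+0.43\mu^2$. The loss of $x^*$ is thus at most $11.15\mu^2U$.

\emph{The loss in $c_5$.} In Lemma~\ref{l.stable} with $a=\bar x$, we have $w^2=\Lambda/(1280\nu^2(\ell+g)^2)$ and $\nu(\ell+g)\ge1.74\mu$. Measure the losses in units of $\frac14\ell(\ell+g)^2$. For $x$, take the $w'$ belonging to $\Lambda=17.3U$. Then $w'<0.0305$, and the loss is at least $17.3U(1-2w')>16.24U$. For $x^*$ we have $w<0.0286$, and the loss is at most $15.3U(1+2w+1.5w^2+0.4w^3)<16.2U$.

Hence $F(x^*)>F(x)$, contradicting optimality.
\end{proof}

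\section{The uniquely optimal $(k=4)$-graphs}\label{s.final}

\subsection{Graphs on at most five vertices}

\begin{lem}\label{l.tiny}
For $5\le m\le9$, the graph $G_m$ is uniquely optimal.
\end{lem}
\begin{proof}
The cases $m=5,6$ are trivial. For $m\ge7$, turning a loop into an ordinary edge increases the reliability, so we consider loopless graphs only. For $m=7$ we have $R=1-\sum_v(1-p)^{\deg v}+2(1-p)^7$. By convexity, this is maximized only by the degrees $(5,5,4)$ of $G_7$.

The graph $G_8$ is $K_4$ with a doubled perfect matching. It has $d_3=0$, $d_4=5$ and $c_5=36$. Any competitor with a cut of size at most three has $d_4\ge5$. Any other is 4-regular, and its three cuts with two vertices on each side have even sizes summing to 16. One of them has size four, so again $d_4\ge5$. The nonzero Laplacian eigenvalues of a competitor have sum 16 and sum of squares at least 90. By~\eqref{amgm} and the matrix-tree theorem, $c_5\le35$.

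The graph $G_9$ is $K_5$ minus an edge. It has $d_2=0$, $d_3=2$, $d_4=15$ and $c_5=75$. A cut of size at most two gives $d_3\ge7$ and $d_4\ge21$. In the absence of such a cut there are at least two vertices of degree three, and the vertex cuts alone give $d_3\ge2$ and $d_4\ge15$. A competitor has a multiple edge, so its Laplacian eigenvalues have sum 18 and sum of squares at least 88. Thus $c_5\le70$ by~\eqref{amgm}.
\end{proof}

\subsection{The classification}

\begin{thm}\label{t.main}
For $m\ge5$, the set $\G_{m-4,m}$ contains a UMRG if and only if $m$ is one of the 71 admissible sizes. In that case the graph $G_m$ of Definition~\ref{d.G} is uniquely optimal.
\end{thm}

\begin{thm}\label{t.structure}
Conjecture~1 of~\cite{LS} holds. More precisely, for $m\ge5$:
\begin{enumerate}
\item[(a)] For every $p\in(0,1)$, every $p$-optimal graph in $\G_{m-4,m}$ is a doubly balanced weak subdivision of $W$.
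\item[(b)] For $p$ sufficiently close to 1, the only $p$-optimal graph is $G_m$.
\item[(c)] The ratio $g/\ell$ of a $p$-optimal graph tends to $\sqrt{10}-2$ as $m(1-p)\to\infty$.
\item[(d)] There is no uniquely optimal graph with $m>148$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of both theorems]
By Lemma~\ref{l.tiny} we may assume $m\ge10$. First consider a $p$-optimal graph which is a weighting of a graph in $\D_4$. By Propositions \ref{p.cube} and~\ref{p.tri}, it is a weighting $x$ of $W$.
\begin{itemize}
\item Let $m$ be admissible, so that $H_m=G_m$. Lemmas \ref{l.c3}, \ref{l.bal} and~\ref{l.imb} give $c_i(x)\le c_i(G_m)$ for $i\le4$. Proposition~\ref{p.trees} then forces $x=G_m$.
\item Let $m\in\{20,32,44,56\}$. By Lemmas \ref{l.c3} and~\ref{l.imb} and Proposition~\ref{p.trees}, $H_m$ is strictly more reliable than every imbalanced weighting. So $x$ is balanced.
\item For all other $m$ we have $m\ge59$. By Proposition~\ref{p.large}, $x$ is doubly balanced and has no zero weight.
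\end{itemize}
In each case $x$ is balanced or has no zero weight. Proposition~\ref{p.LS} therefore shows that every $p$-optimal graph is of the kind just considered. This proves (a), and unique optimality for admissible $m$.

Now let $m$ be inadmissible, so that $m\ge20$. For $p$ near 1, an optimal weighting maximizes $(c_2,c_3,c_4)$ lexicographically. It is thus balanced, it is vertex-fair by Lemma~\ref{l.c3}, and it equals $G_m$ by Lemma~\ref{l.bal}. This proves~(b). On the other hand, some graph has more spanning trees than $G_m$. For $r=8$ take $H_m$, by Table~\ref{tb.cand}, and otherwise take the first pattern listed for $r$ in Table~\ref{tb.fam}. That graph is more reliable than $G_m$ for small $p$, so there is no UMRG. This completes Theorem~\ref{t.main} and gives~(d).

Finally, if $m(1-p)\to\infty$, then $(1+z)/\mu\to0$. Uniformly over doubly balanced weightings, \eqref{sym} gives
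\[
F(x)/\mu^5=8b(9-2b^2)^2+o(1),\qquad b=\ell/\mu\in[0,\tfrac32].
\]
The attainable values of $b$ become dense in this interval. As in \cite[Proposition~10.4]{LS}, the limit function has its unique maximum at $b=3/\sqrt{10}$. There $g/\ell=\sqrt{10}-2$, which proves~(c).
\end{proof}

\begin{rmk}
For $m\ge9$ the graph $G_m$ is simple, and so are the graphs used above to exclude a UMRG. Theorem~\ref{t.main} therefore also holds within the class of simple graphs, which contains exactly 67 UMRGs of corank five.
\end{rmk}

\end{document}
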